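\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{\vspace{-0.7cm}Contraction sequences in $k$-connected graphs of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $k$-connected graph with minimum degree at least $Ck\sqrt{\log k}$ can be contracted to $K_{k+1}$, one edge at a time, so that all intermediate graphs are $k$-connected, and that minimum degree $Ck$ is enough to reach a graph with $O(k)$ vertices. For graphs of high degree this extends Tutte's construction of $3$-connected graphs to every $k$. Both bounds are optimal up to the constant $C$.
\end{abstract}

\section{Introduction}

An edge of a $k$-connected graph is called \emph{contractible} if the graph remains $k$-connected after contracting it. (All graphs are finite and simple, so parallel edges are discarded.) A classical theorem of Tutte \cite{tutte} states that every $3$-connected graph other than $K_4$ has a contractible edge. As it can be applied again to the resulting graph, every $3$-connected graph can be contracted to $K_4$ edge by edge. This is a standard basis for induction, and it also gives certificates of $3$-connectivity \cite{schmidt}.

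Finding a similar construction for larger $k$ is an old problem, for which we refer to the survey of Kriesell \cite{kriesell}. For every $k \ge 4$ there are infinitely many $k$-connected graphs with no contractible edge. For $k = 4$ they were classified by Fontet \cite{fontet} and Martinov \cite{martinov}, and Slater \cite{slater} generated all $4$-connected graphs using additional operations. For $k \ge 6$ it does not even help to allow a bounded number of simultaneous contractions (see \cite{kriesell}).

Much of the subsequent work has therefore concerned conditions which guarantee \emph{one} contractible edge. Thomassen \cite{thomassen} found one in every triangle-free $k$-connected graph, and Egawa \cite{egawa} in every non-complete $k$-connected graph with minimum degree at least $\lfloor 5k/4 \rfloor$. Unlike Tutte's theorem, these results cannot be applied indefinitely, since a contraction may create triangles and lower the minimum degree. Starting from minimum degree $d$, Egawa's theorem guarantees only about $d - 5k/4$ steps, however large the graph is.

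Here we ask whether large degree allows one to go all the way. Let us say that $G$ is \emph{$k$-reducible} to $H$ if there is a sequence $G = G_0, G_1, \ldots, G_r = H$ of $k$-connected graphs, with $r \ge 0$, in which each graph is obtained from the previous one by contracting a single edge. To our knowledge, no bound on the minimum degree depending only on $k$ was known to guarantee $k$-reducibility to a graph of bounded order. We determine the order of magnitude of the degree that is needed.

\begin{theorem} \label{thm:main}
	There exists a constant $C$ such that the following holds for every $k \ge 2$ and every $k$-connected graph $G$ with minimum degree $d$.
	\begin{enumerate}[(i)]
		\item If $d \ge Ck$ then $G$ is $k$-reducible to a graph with at most $Ck$ vertices.
		\item If $d \ge Ck\sqrt{\log k}$ then $G$ is $k$-reducible to $K_{k+1}$.
	\end{enumerate}
\end{theorem}

The operation inverse to a contraction is a \emph{splitting}. It replaces a vertex $z$ by two adjacent vertices and joins each neighbour of $z$ to at least one of them, in such a way that both get degree at least $k$. It is well known and easy to check that splittings preserve $k$-connectivity. Thus part (ii) is a characterisation: a graph with minimum degree at least $Ck\sqrt{\log k}$ is $k$-connected if and only if it can be built from $K_{k+1}$ by splittings.

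The constant produced by our proof is large, but it is the only thing in the two degree bounds that can be improved. For (i), let $k$ be divisible by $4$ and blow up each vertex of the square of a long cycle into a clique of order $k/4$. This well-known graph is $k$-connected, has minimum degree $5k/4 - 1$ and has no contractible edge. For (ii), let $c$ be small, $k$ large and $n = \lfloor ck\sqrt{\log k} \rfloor$. With high probability the random graph $G(n,1/2)$ has connectivity at least $n/3 \ge k$ and, by a result of Bollob\'as, Catlin and Erd\H{o}s \cite{bce}, no $K_{k+1}$-minor.

It is also essential that \emph{every} vertex has large degree. The case $s = 1$ of our second result shows that three exceptional vertices are enough to make (ii) fail.

\begin{theorem} \label{thm:lower}
	For every even $k \ge 6$ and all $s, d \in \mathbb{N}$ there is a $k$-connected graph in which all but $3s$ vertices have degree at least $d$, and which is not $k$-reducible to any graph with fewer than $3(s-1) + 3k/2$ vertices.
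\end{theorem}

The random graphs which force the factor $\sqrt{\log k}$ are small. B\"ohme, Kawarabayashi, Maharry and Mohar \cite{bkmm} proved that in sufficiently large graphs a $K_{k+1}$-minor is already forced by connectivity linear in $k$. We do not know whether every sufficiently large $k$-connected graph with minimum degree $Ck$ is $k$-reducible to $K_{k+1}$, nor what the best constant in (i) is.

Section \ref{sec:prelim} collects the facts about connectivity and minors that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. All logarithms are natural.

\section{Preliminaries} \label{sec:prelim}

To \emph{contract $x$ into $y$}, where $y$ is a neighbour of $x$, means to delete $x$ and join $y$ to all the other neighbours of $x$. With this convention, a sequence of contractions which removes a set $S$ of vertices results in a graph containing $G - S$ as a spanning subgraph.

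For $A \subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$. Suppose $G$ is $k$-connected. A \emph{$k$-cut} is a set $Z$ of $k$ vertices such that $G - Z$ is disconnected, and a \emph{fragment} is the union $A$ of some, but not all, components of $G - Z$. Every vertex of $Z$ has a neighbour in every component of $G - Z$, so $N(A) = Z$. If $G$ has at least $k+2$ vertices, then an edge is contractible if and only if no $k$-cut contains both of its ends.

Mader \cite{mader88} showed that a vertex whose neighbours all have degree at least $3k/2 - 1$ is incident to a contractible edge. We need to know where such edges lie, and the usual uncrossing argument tells us this.

\begin{lemma} \label{lemma:fragment}
	Let $G$ be a $k$-connected graph with minimum degree at least $2k$, and let $v \in V(G)$. If $A$ is inclusion-minimal among the fragments with $v \in N(A)$, then every edge between $v$ and $A$ is contractible. In particular, every vertex of $G$ is incident to a contractible edge.
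\end{lemma}
\begin{proof}
	Put $Z = N(A)$ and $B = V(G) \setminus (A \cup Z)$. Suppose that a $k$-cut $Z'$ contains $v$ and some $w \in A$, and partition $V(G) \setminus Z'$ into two fragments $A'$ and $B'$. We have
	\begin{align*}
		N(A \cap A') &\subseteq (Z \cap A') \cup (Z \cap Z') \cup (A \cap Z'), \\
		N(B \cap B') &\subseteq (Z \cap B') \cup (Z \cap Z') \cup (B \cap Z'),
	\end{align*}
	and the sizes of the sets on the right add up to $|Z| + |Z'| = 2k$. If $A \cap A'$ and $B \cap B'$ are both non-empty, then both sets on the left have size at least $k$, so both inclusions are equalities between sets of size $k$. Then $A \cap A'$ is a fragment with $v \in N(A \cap A')$, and it does not contain $w$. This contradicts the choice of $A$.

	Thus one of $A \cap A'$ and $B \cap B'$ is empty. By symmetry, so is one of $A \cap B'$ and $B \cap A'$. It follows that one of the fragments $A, B, A', B'$ is contained in $Z \setminus \{v\}$ or in $Z' \setminus \{v\}$. A vertex of this fragment has degree at most $(k-2) + k$, a contradiction.

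	For the last assertion, note that if $v$ lies in no $k$-cut then all edges at $v$ are contractible.
\end{proof}

\begin{claim} \label{claim:peel}
	Let $x_1, \ldots, x_p$ be distinct vertices, but not all the vertices, of a $k$-connected graph $G$, and put $G_i = G - \{x_{i+1}, \ldots, x_p\}$ for $0 \le i \le p$. Suppose that either
	\begin{enumerate}[(a)]
		\item every $G_i$ is $k$-connected, or
		\item every $G_i$ has minimum degree at least $2k$.
	\end{enumerate}
	Then $G$ is $k$-reducible to a graph which contains $G_0$ as a spanning subgraph.
\end{claim}
\begin{proof}
	We remove $x_p, \ldots, x_1$ in this order. When it is the turn of $x_i$, the current graph contains $G_i$ as a spanning subgraph. In case (a) we contract $x_i$ into any neighbour, and the result is $k$-connected because $G_{i-1}$ is. In case (b) we use an edge given by Lemma \ref{lemma:fragment}.
\end{proof}

Finally, we use two classical results. An edge of a $k$-connected graph is \emph{essential} if deleting it destroys $k$-connectivity.

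\begin{theorem}[Mader \cite{mader72}] \label{thm:mader}
	In a $k$-connected graph, every cycle formed by essential edges contains a vertex of degree $k$.
\end{theorem}

\begin{theorem}[Kostochka \cite{kostochka}, Thomason \cite{thomason}] \label{thm:minor}
	There is a constant $c_0$ such that, for all $t \ge 2$, every graph with average degree at least $c_0 t \sqrt{\log t}$ has a $K_t$-minor.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

By Lemma \ref{lemma:fragment} we can always continue as long as the degrees stay large, while Theorem \ref{thm:lower} shows that a few vertices of small degree can become a permanent obstacle. We therefore need a property which implies large minimum degree and can be maintained throughout the process.

As a warm-up, suppose the vertex set of $G$ is covered by large cliques, and take a minimal such cover. Each clique $L$ then has \emph{private} vertices, which belong to no other clique of the cover. If a private vertex has a neighbour outside $L$, then Lemma \ref{lemma:fragment} provides a contractible edge from this vertex to the outside of $L$, and contracting it damages no clique. If not, we remove all the private vertices of $L$ and drop $L$ from the cover. Either way, the smaller graph is again covered by large cliques.

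In general there are no such cliques, and we make two changes. First, instead of cliques we use small highly connected sets, which we call \emph{cores}. Removing the private vertices of a core is harder, since they may be needed to hold the rest of the graph together. This is the subject of Lemma \ref{lemma:eliminate}. Second, we allow vertices outside the cores, provided they can be arranged in \emph{layers} all of whose subsets meet many edges. In Lemma \ref{lemma:support} we show that the first layer yields either a contractible edge which can be contracted without spoiling this count, or a new core.

For the rest of this section we fix integers $k \ge 2$ and $m \ge 2 \cdot 10^6 k$, and put $t = 160k$. A \emph{core} of a graph $G$ is a set $L$ of at most $20m$ vertices such that $G[L]$ is $2m$-connected. The first lemma shows that, after a few contractions, all vertices of such a set can be attached one by one to any $t$ of them.

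\begin{lemma} \label{lemma:spread}
	Let $J$ be an $(m + 80t)$-connected graph with at most $20m$ vertices, and let $W \subseteq V(J)$ have size at least $t$. One can successively contract at most $80t$ vertices of $V(J) \setminus W$, each into a neighbour, so that the remaining vertices of $V(J) \setminus W$ have an ordering $x_1, \ldots, x_p$ in which every $x_i$ has at least $2k$ neighbours in $W \cup \{x_1, \ldots, x_{i-1}\}$.
\end{lemma}
\begin{proof}
	Let $W^*$ consist of $W$ and the vertices ordered so far. Whenever a vertex outside $W^*$ has at least $2k$ neighbours in $W^*$, we append it to the ordering. Suppose there is no such vertex, but the set $Y$ of vertices outside $W^*$ is non-empty. We then perform the following \emph{round}, which consists of $t$ contractions.

	Assume fewer than $80$ rounds have been performed, so that the current graph is $m$-connected. Every vertex of $Y$ has more than $m - 2k$ neighbours in $Y$, and in particular $|Y| \ge t$. Since also $|W^*| \ge t$, a set of fewer than $t$ vertices meeting all the edges between $Y$ and $W^*$ would disconnect the graph. By K\H{o}nig's theorem there is a matching $y_1w_1, \ldots, y_tw_t$ with $y_j \in Y$ and $w_j \in W^*$. We contract each $y_j$ into $w_j$.

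	Now every $w_j$ has at least $m - 2k - t \ge m/2$ neighbours in $Y' = Y \setminus \{y_1, \ldots, y_t\}$, so there are at least $tm/2$ edges between $\{w_1, \ldots, w_t\}$ and $Y'$. The vertices of $Y'$ incident to fewer than $2k$ of these edges account for at most $2k \cdot 20m = tm/4$ of them. Every other vertex of $Y'$ accounts for at most $t$. Hence at least $m/4$ vertices can be appended after each round. As $J$ has at most $20m$ vertices, the ordering is complete after at most $80$ rounds.
\end{proof}

\begin{lemma} \label{lemma:eliminate}
	Let $L$ be a core of a $k$-connected graph $G$, and let $X \subseteq L$ be a non-empty set such that
	\begin{enumerate}[(a)]
		\item $N(X) \subseteq L$, and
		\item $G - X$ is non-empty and has minimum degree at least $2k$.
	\end{enumerate}
	Then $G$ is $k$-reducible to a graph which contains $G - X$ as a spanning subgraph.
\end{lemma}
\begin{proof}
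	Put $Z = L \setminus X$. Note that $|Z| \ge k$: if $L = V(G)$ this follows from (b), and otherwise $Z$ separates $X$ from $V(G) \setminus L$.

	We only ever remove vertices of $X$. At any moment, let $J$ be the subgraph of the current graph induced by the remaining vertices of $L$. All neighbours of the remaining vertices of $X$ lie in $J$. As long as fewer than $m$ vertices have been removed, $J$ is $m$-connected, which has the following two consequences.
	\begin{enumerate}[(P1)]
		\item Contracting any remaining $x \in X$ into any neighbour preserves $k$-connectivity.
		\item If $T \subseteq V(J)$ and $|T| \le 2t$, then every vertex of $J$ has at least $m/2$ neighbours in $J - T$, and any two vertices of $J - T$ are joined by a path in $J - T$ with at most $120$ vertices.
	\end{enumerate}
	For (P1), suppose $x$ belongs to a $k$-cut $Z'$ of the current graph. Then $Z'$ separates two neighbours of $x$, which is impossible as both lie in the connected graph $J - Z'$. For (P2), note that $m - 2t \ge m/2$, and consider a shortest path $P$ between the two vertices in $J - T$. No vertex of $J - T$ has more than three neighbours on $P$, thus $|V(P)| \cdot m/2 \le 3 \cdot 20m$.

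	Suppose first that $|Z| \ge t$. We apply Lemma \ref{lemma:spread} to $J$ with $W = Z$. By (P1), its contractions keep the whole graph $k$-connected. Together with (b), the resulting ordering of the remaining vertices of $X$ satisfies condition (b) of Claim \ref{claim:peel}, and we are done.

	From now on we assume $|Z| < t$. In this case we cannot keep the degrees large until the end, and we proceed in three phases. The first two phases and the application of Lemma \ref{lemma:spread} in the third remove at most $120t + 8400t + 80t < m$ vertices in total, so (P1) and (P2) apply to all of them.

	\medskip
	\noindent
	\textbf{Phase I: making $G - X$ $k$-connected.} Adding to $G - X$ all the missing edges inside $Z$ gives a $k$-connected graph. Indeed, it has more than $k$ vertices, and whenever a path of $G$ between two of its vertices passes through $X$, this part of the path can be replaced by an edge inside $Z$. Let $H$ be a minimal set of such edges whose addition makes $G - X$ $k$-connected. In the resulting graph all the edges of $H$ are essential and, by (b), no vertex has degree $k$. By Theorem \ref{thm:mader}, $H$ is a forest on $Z$, and so $|H| < t$.

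	We create the edges of $H$ one at a time. For $zz' \in H$, (P2) with $T = Z$ gives a path from $z$ to $z'$ with at most $120$ inner vertices, all of them in $X$. We contract these vertices into $z$, in the order in which they appear. This phase removes at most $120t$ vertices, and from now on $V(G) \setminus X$ induces a $k$-connected graph.

	\medskip
	\noindent
	\textbf{Phase II: enlarging $Z$.} Next we create vertices $a_1, \ldots, a_t \in X$ such that every $a_i$ has at least $k$ neighbours in
	$$
		T_i = Z \cup \{a_1, \ldots, a_{i-1}\}.
	$$
	Since $|T_i| \ge k + i - 1$, it is enough that $a_i$ is non-adjacent to fewer than $i$ vertices of $T_i$.

	Suppose $a_1, \ldots, a_{i-1}$ have been created. We have $|T_i| \le 2t$, so by (P2) every vertex of $T_i$ is adjacent to at least a $1/40$ fraction of the vertices of $J - T_i$. By averaging, for every $U \subseteq T_i$ some vertex of $J - T_i$ has at least $|U|/40$ neighbours in $U$. Choosing greedily, we find a non-empty set of at most
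	$$
		s_i = \lfloor 40 \log (2t/i) \rfloor + 1
	$$
	vertices of $J - T_i$ such that at most $2t e^{-s_i/40} < i$ vertices of $T_i$ have no neighbour in it. Again by (P2), this set lies in a connected subgraph of $J - T_i$ with at most $120 s_i$ vertices, all of which belong to $X$. We contract this subgraph, edge by edge, to a single vertex $a_i$. Using $t! \ge (t/e)^t$, the number of vertices removed in this phase is at most
	$$
		120 \sum_{i=1}^{t} s_i \le 120 \left( t + 40 \log \frac{(2t)^t}{t!} \right) \le 120 t \left(1 + 40 \log (2e)\right) \le 8400t.
	$$

	\medskip
	\noindent
	\textbf{Phase III: removing the rest of $X$.} As $2m - 8520t \ge m + 80t$, we can apply Lemma \ref{lemma:spread} to $J$ with $W = Z \cup \{a_1, \ldots, a_t\}$. Afterwards the remaining vertices of $X$ form a sequence $a_1, \ldots, a_t, x_1, \ldots, x_p$ in which every vertex has at least $k$ neighbours among $Z$ and the preceding vertices. Adding a vertex with at least $k$ neighbours to a $k$-connected graph gives a $k$-connected graph. By Phase I, this sequence therefore satisfies condition (a) of Claim \ref{claim:peel}, which finishes the proof.
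\end{proof}

We can now define the property that we maintain. For a set of edges $F$ and a set of vertices $Y$, let $\rho_F(Y)$ be the number of edges of $F$ with at least one end in $Y$. For a graph $G$ we write $\rho_G$ instead of $\rho_{E(G)}$. Put
$$
	\lambda = 10m \qquad \text{and} \qquad f(y) = \lambda(y - 1) + 2k.
$$
A \emph{support} of $G$ consists of a family of cores, which may overlap, and an ordered partition of the vertices not covered by these cores into non-empty \emph{layers} $X_1, \ldots, X_r$, such that
\begin{equation} \label{eq:layer}
	\rho_{G - (X_1 \cup \cdots \cup X_{j-1})}(Y) \ge f(|Y|) \qquad \text{for all } 1 \le j \le r \text{ and } \emptyset \ne Y \subseteq X_j.
\end{equation}
There may be no cores or no layers. Since $f(1) = 2k$, a graph with a support has minimum degree at least $2k$.

In the next lemma we find a dense neighbourhood whenever no edge lies in few triangles. This idea goes back to Mader \cite{mader68}, and Thomas and Wollan \cite{tw} combined it with the count $\rho$ in their work on linkages. The additional difficulty here is that \eqref{eq:layer} has to survive for all sets $Y$, while the edge we use has to be contractible.

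\begin{lemma} \label{lemma:support}
	Every $k$-connected graph with a support is $k$-reducible to a $2m$-connected graph with at most $20m$ vertices.
\end{lemma}
\begin{proof}
	Let $G$ be such a graph. We may assume that $V(G)$ is not a core. By induction on the number of vertices, it suffices to show that $G$ is $k$-reducible to a smaller graph with a support. Choose a support of $G$ whose cores cover as many vertices as possible and which, subject to that, has as many layers as possible.

	\medskip
	\noindent
	\textbf{Case 1: there is a layer.} Let $X = X_1$, and let $F \subseteq E(G)$ be inclusion-minimal such that $\rho_F(Y) \ge f(|Y|)$ for all non-empty $Y \subseteq X$. We claim that
	\begin{equation} \label{eq:slack}
		\rho_F(Y) > \lambda |Y| \qquad \text{for all } \emptyset \ne Y \subsetneq X.
	\end{equation}
	Suppose this fails for some $Y$. Then every non-empty $Y' \subseteq X \setminus Y$ satisfies
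	$$
		\rho_{G - Y}(Y') \ge \rho_F(Y \cup Y') - \rho_F(Y) \ge f(|Y| + |Y'|) - \lambda|Y| = f(|Y'|).
	$$
	Thus we could replace $X$ by the two layers $Y$ and $X \setminus Y$, in this order, contrary to the choice of the support.

	By the minimality of $F$, every edge of $F$ meets $X$, and $\rho_F(Y) = f(|Y|)$ for some non-empty $Y \subseteq X$. By \eqref{eq:slack} this set is $X$, so $|F| = f(|X|) < \lambda|X|$. Hence some $v \in X$ is incident to fewer than $2\lambda = 20m$ edges of $F$. If $v$ lies in a $k$-cut, let $A$ be an inclusion-minimal fragment with $v \in N(A)$. Otherwise let $A = V(G) \setminus \{v\}$. In both cases $|N(A)| \le k$, the vertex $v$ has a neighbour in $A$, and all edges between $v$ and $A$ are contractible (in the first case by Lemma \ref{lemma:fragment}). For a neighbour $w \in A$ of $v$ in $G$, let $c(w)$ be the number of vertices $u$ with $uv, uw \in F$.

	We show that $c(w) \le \lambda - 2k$ for some such $w$. Suppose not, and put
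	$$
		S = \{u \in A \colon uv \in F\}.
	$$
	The vertices counted by $c(w)$ lie in $S \cup N(A)$. Therefore every neighbour of $v$ in $A$ has more than $\lambda - 3k \ge 9m$ neighbours in $S$. In particular, $G[S]$ is a non-empty graph with fewer than $20m$ vertices and minimum degree more than $9m$. If it is $2m$-connected, put $S' = S$. Otherwise, disconnect it by deleting fewer than $2m$ vertices and let $S'$ be the vertex set of a smallest component. Then $|S'| < 10m$ and $G[S']$ has minimum degree more than $7m$. Any two of its vertices thus have more than $4m$ common neighbours in $S'$, and $G[S']$ is again $2m$-connected. Since $v$ is adjacent to all of $S'$, the set $S' \cup \{v\}$ is a core. Add it to the support, delete its vertices from the layers and discard the layers which become empty. This preserves \eqref{eq:layer} and increases the number of covered vertices, a contradiction.

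	Choose $w$ with $c(w) \le \lambda - 2k$, and let $G'$ be the $k$-connected graph obtained by contracting $v$ into $w$. We keep the cores and the layers $X_2, \ldots, X_r$, and we replace $X$ by $X \setminus \{v\}$ (or discard it, if $X = \{v\}$). As $G'$ contains $G - v$, only the first layer has to be checked. The contraction destroys the edge $vw$ and identifies $c(w)$ pairs of edges of $F$, while all the other edges of $F$ stay distinct. Let $Y \subseteq X \setminus \{v\}$ be non-empty. If $w \notin Y$ then, by \eqref{eq:slack},
	$$
		\rho_{G'}(Y) \ge \rho_F(Y) - c(w) > \lambda|Y| - (\lambda - 2k) = f(|Y|).
	$$
	If $w \in Y$ then
	$$
		\rho_{G'}(Y) \ge \rho_F(Y \cup \{v\}) - c(w) - 1 \ge f(|Y| + 1) - \lambda = f(|Y|).
	$$
	Thus $G'$ has a support.

	\medskip
	\noindent
	\textbf{Case 2: the cores cover $V(G)$.} Pass to a minimal subfamily of cores which covers $V(G)$. It has at least two members, as $V(G)$ is not a core. Let $L$ be one of them and let $X \ne \emptyset$ be the set of vertices of $L$ which lie in no other member.

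	Suppose first that $N(X) \subseteq L$. The other cores cover $G - X$, so this graph is non-empty and has minimum degree at least $2m$. By Lemma \ref{lemma:eliminate}, $G$ is $k$-reducible to a graph containing $G - X$ as a spanning subgraph, and the other cores form a support of this graph.

	Otherwise some $v \in X$ has a neighbour outside $L$. We claim that there is a contractible edge $vw$ with $w \notin L$. This is clear if $v$ lies in no $k$-cut. If $v$ lies in a $k$-cut $Z$, then $G[L \setminus Z]$ is connected, so some component of $G - Z$ is disjoint from $L$. This component contains an inclusion-minimal fragment $A$ with $v \in N(A)$, and by Lemma \ref{lemma:fragment} we can take for $w$ any neighbour of $v$ in $A$.

	Contract $v$ into $w$. Since $w \notin L$ and $w$ inherits the neighbours of $v$, the set $(L \setminus \{v\}) \cup \{w\}$ is a core of the new graph. The other cores do not contain $v$, so they remain cores. Together these sets cover all the vertices and thus form a support.
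\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Suppose $G$ is $k$-connected and has minimum degree at least $20m$. Every non-empty $Y \subseteq V(G)$ satisfies $\rho_G(Y) \ge 10m|Y| \ge f(|Y|)$, so $G$ has a support with no cores and the single layer $V(G)$. By Lemma \ref{lemma:support}, $G$ is $k$-reducible to a $2m$-connected graph $J$ with at most $20m$ vertices. Taking $m = 2 \cdot 10^6 k$ gives (i).

	For (ii), let $m$ be the least even integer such that
	$$
		m \ge 2 \cdot 10^6 k \qquad \text{and} \qquad \frac{m/2 - 1}{10} \ge c_0 t \sqrt{\log t},
	$$
	where $c_0$ is given by Theorem \ref{thm:minor}. Then $m = O(k \sqrt{\log k})$, and it remains to show that $J$ is $k$-reducible to $K_{k+1}$.

	At least a tenth of all pairs of vertices of $J$ are edges. By averaging, some set of $m/2$ vertices induces a subgraph with average degree at least $(m/2 - 1)/10$, and this subgraph has a $K_t$-minor. We contract its branch sets edge by edge, which creates a clique $W$ of order $t$. Fewer than $m/2$ vertices have been removed, so the graph is still $(m + 80t)$-connected and we can apply Lemma \ref{lemma:spread} to it with this $W$. All the graphs obtained from $J$ so far are $m$-connected. Since $W$ is a clique of order greater than $k$, the resulting ordering satisfies condition (a) of Claim \ref{claim:peel}. Hence $J$ is $k$-reducible to $K_t$, which in turn is $k$-reducible to $K_{k+1}$.
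\end{proof}

\section{The construction with few exceptional vertices} \label{sec:lower}

In this section we attach to a large clique a few vertices of degree $k$ which protect each other from ever being contracted. In particular, the minimum degree in Theorem \ref{thm:main} cannot be replaced by the average degree.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
	Let $Q$ be a clique of order $d + 2k$, and let $N_1, N_2, N_3 \subseteq Q$ be disjoint sets of size $k/2 - 1 \ge 2$. Put $N = N_1 \cup N_2 \cup N_3$. The graph $G$ consists of $Q$ and $s$ further vertex-disjoint triangles. In each such triangle $x_1x_2x_3$, the vertex $x_i$ is joined to all of $N \setminus N_i$. Thus the $3s$ triangle vertices have degree exactly $k$, and all the other vertices have degree at least $d$.

	There are $k$ paths from $x_1$ to $Q$ which are disjoint apart from $x_1$. Namely, we take the $k - 2$ edges to $N_2 \cup N_3$ and the paths $x_1x_2u$ and $x_1x_3u'$, where $u, u' \in N_1$ are distinct. The same holds for every triangle vertex, so $G$ is $k$-connected.

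	For a triangle $x_1x_2x_3$, any two vertices of $N \cup \{x_1, x_2, x_3\}$ have a common neighbour in this triangle. Indeed, if they belong to $N_i \cup \{x_i\}$ and $N_j \cup \{x_j\}$, then both are adjacent to $x_l$ for any $l \notin \{i, j\}$.

	Consider a sequence of contractions starting from $G$ in which all graphs are $k$-connected. We claim that no contraction involves a triangle vertex or merges the images of two vertices of $N$. Otherwise, consider the first one which does. Up to this point every triangle vertex still has exactly $k$ neighbours, namely the images of its original ones. The ends of the contracted edge are therefore the images of two vertices of $N \cup \{x_1, x_2, x_3\}$, for some triangle $x_1x_2x_3$. After the contraction, their common neighbour in this triangle has degree $k - 1$, which is impossible. Hence every graph in the sequence has at least $3s + |N| = 3(s-1) + 3k/2$ vertices.
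\end{proof}

\end{document}
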